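\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bG}{\mathbf G}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pn}{\partial_{\mathbf n}}

\begin{document}

\title{Global Well-posedness of the Three-dimensional Cahn--Larch\'e System with Kelvin--Voigt Viscoelasticity\\ and Phase-dependent Moduli}
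\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a diffuse interface model for phase separation in a viscoelastic solid occupying a smooth bounded domain $\Omega\subset\mathbb R^3$. It couples a Cahn--Hilliard equation with singular potential to a quasi-static force balance of Kelvin--Voigt type. The elastic and viscous tensors depend on the phase field. They may be anisotropic and have arbitrarily large contrast. Suppose that one phase is elastically at least as stiff as the other, or that the viscous tensor is constant. For every finite-energy datum with strain in $L^p$, $p>3$, we prove that there is exactly one global weak solution. It is quasi-strong for positive times and satisfies the energy equality. Under the same ordering of the phases, all equilibria of the classical Cahn--Larch\'e system are classical solutions. The proof rests on a bound for the number of scales at which the phase field can oscillate, which the Voigt term converts into a uniform bound for the strain.

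\medskip\noindent\textit{Keywords}: Cahn--Larch\'e system, Kelvin--Voigt viscoelasticity, inhomogeneous elasticity, singular potential, uniqueness, quasi-strong solution.

\smallskip\noindent\textit{MSC 2020}: 35A02, 35B65, 35K55, 74D05, 74N20.
\end{abstract}

\tableofcontents

\section{Introduction}

When an alloy separates into phases with different lattice parameters, stresses build up and influence the further evolution. The standard diffuse interface description of this process goes back to Larch\'e and Cahn \cite{LC}. With a viscous stress of Kelvin--Voigt type, it reads
\begin{subequations}\label{sys}
\begin{alignat}{2}
&\partial_t\varphi=\Delta\mu&&\quad\text{in }Q_T,\label{sys1}\\
&\mu=-\Delta\varphi+F'(\varphi)+W_\varphi(\varphi,\E\bu)&&\quad\text{in }Q_T,\label{sys2}\\
&\dv\big(\C(\varphi)(\E\bu-\T(\varphi))+\C_\nu(\varphi)\E\partial_t\bu\big)=\mathbf 0&&\quad\text{in }Q_T.\label{sys3}
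\end{alignat}
\end{subequations}
Here $\Omega\subset\mathbb R^3$ is a smooth bounded domain and $Q_T=\Omega\times(0,T)$. The unknowns are the phase field $\varphi\in[-1,1]$, the chemical potential $\mu$ and the displacement $\bu$, whose strain is $\E\bu=\frac12(\nabla\bu+\nabla\bu^\top)$. The elasticity tensor $\C$, the viscous tensor $\C_\nu$ and the eigenstrain $\T$ are given functions of $\varphi$. The elastic energy density is
\[
W(\varphi,\be)=\tfrac12\,\C(\varphi)(\be-\T(\varphi)):(\be-\T(\varphi)),
\]
and $W_\varphi$ is its derivative in the first argument. The main example for $F$ is the Flory--Huggins potential
\[
F(r)=\tfrac\Theta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\tfrac{\Theta_0}2r^2,\qquad 0<\Theta<\Theta_0 .
\]
We impose no-flux conditions and keep the boundary displacement at its initial value:
\begin{equation}\label{bc}
\pn\varphi=\pn\mu=0,\quad\partial_t\bu=\mathbf 0\quad\text{on }\partial\Omega\times(0,T),\qquad
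(\varphi,\bu)|_{t=0}=(\varphi_0,\bu_0)\quad\text{in }\Omega .
\end{equation}
Smooth solutions conserve the mean of $\varphi$. For $0\le s\le t\le T$ they satisfy
\begin{equation}\label{energy}
E(\varphi(t),\bu(t))+\int_s^t\!\!\int_\Omega\big(|\nabla\mu|^2+\C_\nu(\varphi)\E\partial_t\bu:\E\partial_t\bu\big)=E(\varphi(s),\bu(s)),
\end{equation}
where $E(\varphi,\bu)=\int_\Omega\big(\frac12|\nabla\varphi|^2+F(\varphi)+W(\varphi,\E\bu)\big)$.

For $\C_\nu=0$, system \eqref{sys} is the classical Cahn--Larch\'e system. Garcke constructed global weak solutions for phase-dependent $\C$, with regular \cite{G03} and with logarithmic potentials \cite{G05}; see also \cite{BCDGSS}. His uniqueness theorem requires a constant tensor $\C$. The same restriction appears in the uniqueness results for related models in \cite{BS,GLS}. Paw\l ow and Zaj\k aczkowski \cite{PZ} obtained global regular solutions for a Kelvin--Voigt model with inertia and constant moduli.

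Phase-dependent tensors $\C$ and $\C_\nu$ were treated by Abels, Garcke and Haselb\"ock \cite{AGH}. They proved the existence of weak solutions to the Cahn--Hilliard--Biot system, whose solid part is \eqref{sys}, and pointed out that the available uniqueness results need constant coefficients. Short-time well-posedness was then shown in \cite{AH}. We know of no global uniqueness or regularity theorem in three dimensions that allows a large contrast between the phases. There are two obstacles.
\begin{itemize}
\item[(O1)] The term $W_\varphi$ is quadratic in the strain. To compare two solutions in three dimensions, one needs about three integrable powers of the strain. Meyers-type estimates give only slightly more than two.
\item[(O2)] Better estimates need some continuity of the coefficients, since elliptic systems with measurable coefficients can have unbounded solutions \cite{DG}. But continuity of $\varphi$ would follow from \eqref{sys2} only if the strain were already under control.
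\end{itemize}

\medskip\noindent\textbf{Goals and main ideas.}
We prove that problem \eqref{sys}--\eqref{bc} is globally well posed for any contrast, provided that the phases are ordered by stiffness or $\C_\nu$ is constant (Theorem~\ref{main}). The argument has three ingredients.
\begin{itemize}
\item[(1)] \emph{The Voigt term.} Our starting point is the work of Knopf, Lv and Wu \cite{KLW} on two-phase flows, itself inspired by \cite{GGP}. There, a Voigt stress controls the time derivative of the mechanical variable in $H^1$. This closes the estimate obtained by testing with $\partial_t\mu$ and yields quasi-strong solutions. We transfer this mechanism, and the terminology, to solids. As in \cite{Ry}, we view the force balance as an ordinary differential equation for the strain. Elliptic estimates then apply to the strain \emph{rate}, so their constants only need to be integrable in time.

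\item[(2)] \emph{A one-sided bound.} If the phases are ordered, the quadratic part of $W_\varphi$ has a sign. Testing \eqref{sys2} with a weight built from the heat kernel, we discard this part instead of estimating it. It follows that the mean square oscillations of $\varphi$ on dyadic balls around any point are summable, with a universal bound, below a scale of order $\|\mu\|_{L^6}^{-2/3}$. Such uses of the Green function go back to the work of Hildebrandt and Widman \cite{HW} and Wiegner \cite{Wi} on diagonal elliptic systems.

\item[(3)] \emph{Counting scales.} By (2), the coefficients in \eqref{sys3} are close to constant at all but a bounded number of scales. A Campanato iteration loses only a fixed factor at each exceptional scale. It gives a Morrey estimate whose constant is linear in $\|\mu\|_{L^6}$. This quantity is square integrable in time, so (1) applies and the circle in (O2) is broken.
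\end{itemize}
Steps (2) and (3) concern a single time. They also give the regularity of equilibria of the classical Cahn--Larch\'e system (Theorem~\ref{stat}).

\medskip\noindent\textbf{Plan of this paper.}
Section~\ref{s2} collects the tools and states the results. Weak solutions are constructed in Section~\ref{s3}. Section~\ref{s4} contains the estimates at a fixed time and the proof of Theorem~\ref{stat}. Theorem~\ref{main} is proved in Section~\ref{s5}.

\section{Preliminaries and Main Results}\label{s2}

\subsection{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and use the same symbols for scalar, vector and matrix valued spaces. Let $V=H^1(\Omega)$, and let $\langle\cdot\rangle$ denote the mean over $\Omega$. For $y\in V'$ with zero mean, $\|y\|_{-1}=\|\nabla\mathcal Ny\|_2$, where $\mathcal N$ is the inverse of the Neumann operator $-\Delta$.

For $x\in\overline\Omega$ put $\Omega_R(x)=\Omega\cap B_R(x)$. We fix $R_0\in(0,1]$ so small that, for $R\le R_0$, these sets have measure comparable to $R^3$ and satisfy Poincar\'e's inequality with constant $CR$. For $\lambda\in(0,3)$ and $\varepsilon\ge0$ define
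\[
[\bG]_{\lambda,\varepsilon}=\sup_{x\in\overline\Omega,\ R>\varepsilon}R^{-\lambda/2}\|\bG\|_{L^2(\Omega_R(x))},\qquad[\bG]_\lambda=[\bG]_{\lambda,0}.
\]
Thus $[\cdot]_\lambda$ is the Morrey norm. For $\varepsilon>0$, the norm $[\cdot]_{\lambda,\varepsilon}$ is equivalent to $\|\cdot\|_2$.

Let $P_s$ be the Neumann heat semigroup on $\Omega$ and $h_s$ its kernel. Each $P_s$ is self-adjoint, preserves positivity and constants, and is a contraction on every $L^q$. For $0<s\le1$ the Gaussian bounds
\begin{equation}\label{gauss}
c\,s^{-3/2}e^{-C|x-y|^2/s}\le h_s(x,y)\le C\,s^{-3/2}e^{-c|x-y|^2/s}
\end{equation}
hold, see \cite{GSC}. The upper bound implies
\begin{equation}\label{heat}
\|P_sg\|_\infty\le Cs^{-3/(2q)}\|g\|_q,\qquad\big\|P_s|\bG|^2\big\|_\infty\le Cs^{(\lambda-3)/2}[\bG]_\lambda^2 .
\end{equation}

An \emph{elasticity tensor} is a symmetric positive definite linear map on symmetric $3\times3$ matrices. Let $\A$ be a measurable field of such tensors with eigenvalues in a fixed compact subset of $(0,\infty)$. For a symmetric field $\bG\in L^2(\Omega)$, Korn's inequality gives a unique $\bv\in H^1_0(\Omega)$ with
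\begin{equation}\label{ell}
\int_\Omega\A\E\bv:\E\bz=\int_\Omega\bG:\E\bz\quad\text{for all }\bz\in H^1_0(\Omega),
\end{equation}
and $\|\nabla\bv\|_2\le C\|\bG\|_2$. We write $\mathcal S_\A\bG=\E\bv$. We use three classical facts, valid for $x\in\overline\Omega$ and $R\le R_0$. For the first see \cite{SW} and \cite[Chapter~V]{Gia}. The other two are the estimates for constant coefficients and their small perturbations, see \cite{ADN,GM}.
\begin{enumerate}[label=\textbf{(E\arabic*)},leftmargin=*]
\item\label{E1} There is $p_0\in(2,3]$ such that $\mathcal S_\A$ is bounded on $L^{p_0}(\Omega)$, uniformly in $\A$. Moreover, if $\bw\in H^1(\Omega_R(x))$ vanishes on $\partial\Omega\cap B_R(x)$ and $\dv(\A\E\bw)=\mathbf 0$ in $\Omega_R(x)$, then
\[
\Big(\fint_{\Omega_{R/2}(x)}|\nabla\bw|^{p_0}\Big)^{2/p_0}\le C\fint_{\Omega_R(x)}|\nabla\bw|^2 .
\]
\item\label{E2} If in addition $\A$ is constant, then $\sup_{\Omega_{R/2}(x)}|\nabla\bw|^2\le C\fint_{\Omega_R(x)}|\nabla\bw|^2$.
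\item\label{E3} For each $p\in(2,\infty)$ there is $\eta_p>0$ with the following property. If $\A$ differs from a constant tensor by at most $\eta_p$ a.e.\ in $\Omega_R(x)$, then the solution of \eqref{ell} satisfies
\[
\|\nabla\bv\|_{L^p(\Omega_{R/2}(x))}\le C\big(R^{\frac3p-\frac32}\|\nabla\bv\|_{L^2(\Omega_R(x))}+\|\bG\|_{L^p(\Omega_R(x))}\big).
\]
\end{enumerate}

\subsection{Main results}

Our assumptions are as follows.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item\label{A1} For each $r\in[-1,1]$, $\C(r)$ and $\C_\nu(r)$ are elasticity tensors and $\T(r)$ is a symmetric matrix. The maps $\C$ and $\T$ are of class $C^2$, and $\C_\nu$ is Lipschitz continuous.
\item\label{A2} $F(r)=F_0(r)-\frac{\Theta_0}2r^2$, where $\Theta_0\ge0$ and $F_0\in C([-1,1])\cap C^2(-1,1)$ is convex. The derivative $f_0=F_0'$ satisfies $f_0(0)=0$ and $f_0(r)\to\pm\infty$ as $r\to\pm1$.
\item\label{A3} There is $r_*\in[-1,1]$ such that $(r-r_*)\,\C'(r)$ is positive semidefinite for all $r\in[-1,1]$.
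\end{enumerate}

\begin{remark}
Assumption \ref{A3} holds, with $r_*=\pm1$, for the usual interpolation
\[
\C(r)=\C_-+h(r)(\C_+-\C_-)
\]
whenever $h$ is monotone and $\C_+-\C_-$ is semidefinite. For isotropic phases this means that the bulk moduli and the shear moduli are ordered in the same way. An interior value of $r_*$ describes a soft interface. The size of $\C'$ is not restricted, and no ordering is imposed on $\C_\nu$.
\end{remark}

\begin{definition}\label{weak}
A triple $(\varphi,\mu,\bu)$ is a \emph{weak solution} of \eqref{sys}--\eqref{bc} on $[0,T]$ if the following hold.
\begin{enumerate}[label=(\roman*)]
\item We have $\varphi\in L^\infty(0,T;V)\cap H^1(0,T;V')$, $|\varphi|<1$ a.e., $F'(\varphi)\in L^1(Q_T)$, $\mu\in L^2(0,T;V)$, $\bu\in H^1(0,T;H^1(\Omega))$ and $\partial_t\bu\in L^2(0,T;H^1_0(\Omega))$.
\item For a.e.\ $t$, with $\be=\E\bu$, we have $\langle\partial_t\varphi,\zeta\rangle_{V',V}=-\int_\Omega\nabla\mu\cdot\nabla\zeta$ for all $\zeta\in V$, and
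\begin{align}
&\int_\Omega\nabla\varphi\cdot\nabla\zeta=\int_\Omega\big(\mu-F'(\varphi)-W_\varphi(\varphi,\be)\big)\zeta\quad\text{for all }\zeta\in V\cap L^\infty(\Omega),\label{wmu}\\
&\partial_t\be=-\mathcal S_{\C_\nu(\varphi)}\big[\C(\varphi)(\be-\T(\varphi))\big].\label{ode}
\end{align}
\item $\varphi(0)=\varphi_0$ and $\bu(0)=\bu_0$.
\end{enumerate}
\end{definition}
Identity \eqref{ode} is the usual weak form of \eqref{sys3}. No energy inequality is required.

\begin{theorem}[Global well-posedness]\label{main}
Assume \ref{A1} and \ref{A2}. Assume also that either \ref{A3} holds or $\C_\nu$ is constant. Let $T>0$, $p\in(3,\infty)$, and
\begin{equation}\label{data}
\varphi_0\in V,\qquad\|\varphi_0\|_\infty\le1,\qquad|\langle\varphi_0\rangle|<1,\qquad\bu_0\in W^{1,p}(\Omega).
\end{equation}
Then \eqref{sys}--\eqref{bc} has exactly one weak solution on $[0,T]$. It has the following properties.
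\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\bu\in H^1(0,T;W^{1,p}(\Omega))$, and the energy equality \eqref{energy} holds for all $0\le s\le t\le T$.
\item The solution is quasi-strong for positive times. That is, with $q=\min\{p/2,6\}$ and for every $\tau\in(0,T)$,
\begin{align*}
&\varphi\in L^\infty(\tau,T;W^{2,q}(\Omega)),&&\partial_t\varphi\in L^\infty(\tau,T;V')\cap L^2(\tau,T;V),\\
&F'(\varphi)\in L^\infty(\tau,T;L^q(\Omega)),&&\mu\in L^\infty(\tau,T;V)\cap L^2(\tau,T;H^3(\Omega)),\\
&\partial_t\bu\in L^\infty(\tau,T;W^{1,p}(\Omega)),&&\partial_t^2\bu\in L^2(\tau,T;H^1(\Omega)),
\end{align*}
and \eqref{sys1}, \eqref{sys2} hold almost everywhere.
\item For two solutions with data as in \eqref{data} and $\langle\varphi_{0,1}\rangle=\langle\varphi_{0,2}\rangle$, the quantity
\[
Y=\|\varphi_1-\varphi_2\|_{-1}^2+\|\E\bu_1-\E\bu_2\|_2^2
\]
satisfies
\begin{equation}\label{stab}
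Y(t)+\int_s^t\|\nabla(\varphi_1-\varphi_2)\|_2^2\le CY(s),\qquad0\le s\le t\le T .
\end{equation}
The constant depends on the solutions only through $\|\bu_{0,i}\|_{W^{1,p}}$ and $\|\mu_i\|_{L^2(0,T;V)}$.
\end{enumerate}
\end{theorem}

The second result concerns the model without viscosity.

\begin{theorem}[Regularity for the classical Cahn--Larch\'e system]\label{stat}
Assume \ref{A1}--\ref{A3}, and let $\bu_D\in C^\infty(\overline\Omega)$ and $\mu\in L^6(\Omega)$. Let $\varphi\in V$, with $|\varphi|<1$ a.e.\ and $F'(\varphi)\in L^1(\Omega)$, and let $\bu\in\bu_D+H^1_0(\Omega)$. Suppose that \eqref{wmu} holds with $\be=\E\bu$, and that $\dv(\C(\varphi)(\E\bu-\T(\varphi)))=\mathbf 0$ weakly. Then
\[
\varphi\in W^{2,6}(\Omega),\qquad\bu\in C^{2,1/2}(\overline\Omega),\qquad[\E\bu]_\lambda\le C_\lambda(1+\|\mu\|_6)\quad\text{for all }\lambda\in(0,3).
\]
If $\mu$ is constant, then also $\varphi\in C^{2,1/2}(\overline\Omega)$ and $\|\varphi\|_\infty<1$.
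\end{theorem}

Under \ref{A3}, every equilibrium is therefore classical and strictly separated from the pure phases. Every weak solution of the evolution problem with $\C_\nu=0$ and boundary displacement $\bu_D$ has the regularity $\varphi(t)\in W^{2,6}(\Omega)$, $\bu(t)\in C^{2,1/2}(\overline\Omega)$ at almost every time.

\begin{remark}
The proof of Theorem~\ref{stat} also applies if $F\in C^2([-1,1])$ and $|\varphi|\le1$, except for the strict separation. The choice $\C(r)=(\eta+r^2)\C_0$ with $\eta>0$, $\T=0$, $F(r)=c(1-r)^2$ and $\mu=0$ gives the Ambrosio--Tortorelli functional of linearized elasticity. Its critical points with $0\le\varphi\le1$ are therefore classical in three dimensions. For scalar displacements such regularity is known from \cite{BMR}; in that case the De Giorgi--Nash theorem is available.
\end{remark}

\begin{remark}
We do not prove uniqueness for the evolution with $\C_\nu=0$. In that case our estimate bounds the strain only by a square integrable function of time, which is too weak for Gronwall's lemma. We do not know whether Theorem~\ref{main} holds when \ref{A3} fails and $\C_\nu$ is not constant. Mixed boundary conditions, variable mobility and the fluid pressure of \cite{AGH} are not treated.
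\end{remark}

\subsection{Two auxiliary lemmas}

The first lemma is well known. We include the proof because the right-hand side need not be square integrable.

\begin{lemma}\label{sing}
Let $\varphi\in V$ with $|\varphi|<1$ a.e.\ and $f_0(\varphi)\in L^1(\Omega)$, and let $g\in L^1(\Omega)$. Suppose that $\int_\Omega(\nabla\varphi\cdot\nabla\zeta+f_0(\varphi)\zeta)=\int_\Omega g\zeta$ for all $\zeta\in V\cap L^\infty(\Omega)$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $|\langle g\rangle|\le C(1+\|g-\langle g\rangle\|_1)$, where $C$ depends on $\varphi$ only through $\langle\varphi\rangle$.
\item If $g\in L^q(\Omega)$ with $1<q\le\infty$, then $\|f_0(\varphi)\|_q\le\|g\|_q$. For $q<\infty$ we also have $\pn\varphi=0$ and $\|\varphi\|_{W^{2,q}}\le C(1+\|g\|_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m=\langle\varphi\rangle$. Test with $\varphi-m$ and use the inequality $f_0(r)(r-m)\ge c|f_0(r)|-C$ from \cite{MZ}. This bounds $\|f_0(\varphi)\|_1$. Then test with $1$.

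(b) Let $q<\infty$. The function
\[
\beta_n=\operatorname{sign}(f_0)\big(\min\{|f_0|,n\}^{q-1}-1/n\big)_+
\]
is Lipschitz and nondecreasing, and $|\beta_n|^{q/(q-1)}\le f_0\beta_n$. Testing with $\beta_n(\varphi)$ and using H\"older's inequality gives $\int_\Omega f_0(\varphi)\beta_n(\varphi)\le\|g\|_q^q$. Let $n\to\infty$ and apply the $L^q$ theory of the Neumann problem. The case $q=\infty$ follows as $q\to\infty$.
\end{proof}

For solutions of \eqref{wmu}, part (a) with $g=\mu+\Theta_0\varphi-W_\varphi$ yields
\begin{equation}\label{mean}
\|\mu\|_V\le C\big(1+\|\nabla\mu\|_2+\|\be\|_2^2\big).
\end{equation}

\begin{lemma}\label{strain}
Let $\varphi:Q_T\to[-1,1]$ be measurable and let $\bu_0\in H^1(\Omega)$. Then \eqref{ode} has a unique solution $\be\in W^{1,\infty}(0,T;L^2(\Omega))$ with $\be(0)=\E\bu_0$, and its norm is bounded independently of $\varphi$. It has the form $\be=\E\bu$, with $\bu(0)=\bu_0$ and $\partial_t\bu\in L^\infty(0,T;H^1_0(\Omega))$. Moreover:
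\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Let $q\in[2,\infty)$ and $\E\bu_0\in L^q(\Omega)$. If $\mathcal S_{\C_\nu(\varphi(t))}$ has norm at most $b(t)$ on $L^q(\Omega)$, with $b\in L^1(0,T)$, then
\[
1+\|\be(t)\|_q\le(1+\|\E\bu_0\|_q)\,e^{C\int_0^tb},\qquad\|\partial_t\be(t)\|_q\le Cb(t)(1+\|\be(t)\|_q).
\]
\item Solutions $\be_1,\be_2$ corresponding to $\varphi_1,\varphi_2$ satisfy
\begin{equation}\label{diff}
\|\partial_t(\be_1-\be_2)\|_2\le C\|\be_1-\be_2\|_2+C\big\|(\varphi_1-\varphi_2)(1+|\be_2|+|\partial_t\be_2|)\big\|_2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{ode} is an affine differential equation in $L^2(\Omega)$ with bounded, strongly measurable coefficients. Picard iteration gives a unique solution. In case (a) the iteration also converges in $C([0,T];L^q(\Omega))$, and Gronwall's lemma gives the bounds. For (b), subtract the weak forms of \eqref{sys3}, keep $\C_\nu(\varphi_1)\partial_t(\be_1-\be_2)$ on the left, and test with $\partial_t(\bu_1-\bu_2)$.
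\end{proof}

\section{Existence of Weak Solutions}\label{s3}

The results of \cite{G05,AGH} do not cover a singular potential together with a Kelvin--Voigt stress, so we give a short construction.

\begin{proposition}\label{exist}
Assume \ref{A1}, \ref{A2} and \eqref{data}. Then there is a weak solution that satisfies $E(\varphi(t),\bu(t))\le E(\varphi_0,\bu_0)$ for all $t\in[0,T]$.
\end{proposition}

\subsection{The approximate problem}

We use the following consequence of the theory of subdifferentials \cite[Chapter~III]{Br} and of \cite[Section~4]{AW}. For $g\in L^2(0,T;V)$, the problem
\begin{equation}\label{forced}
\partial_t\varphi=\Delta\mu,\quad\mu=-\Delta\varphi+f_0(\varphi)+g,\quad\pn\varphi=\pn\mu=0,\quad\varphi(0)=\varphi_0
\end{equation}
has a unique solution with the regularity of Definition~\ref{weak}(i). The function $t\mapsto\int_\Omega(\frac12|\nabla\varphi|^2+F_0(\varphi))$ is absolutely continuous, with derivative $\langle\partial_t\varphi,\mu-g\rangle_{V',V}$. By monotonicity of $f_0$, the difference $\delta\varphi$ of the solutions for two right-hand sides with difference $\delta g$ satisfies
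\begin{equation}\label{fdiff}
\frac{\mathrm d}{\mathrm dt}\|\delta\varphi\|_{-1}^2+\|\nabla\delta\varphi\|_2^2\le C\|\delta g\|_2^2 .
\end{equation}

Fix $\varepsilon\in(0,1)$ and let $X=\{\hat\varphi\in L^2(0,T;V):|\hat\varphi|\le1\}$. For $\hat\varphi\in X$ put $\psi=P_\varepsilon\hat\varphi$, so that $|\psi|\le1$. Let $\be$ solve \eqref{ode} with $\psi$ in place of $\varphi$. Then let $\varphi$ solve \eqref{forced} with
\[
g=-\Theta_0\hat\varphi+P_\varepsilon W_\varphi(\psi,\be)\in L^2(0,T;V).
\]
The operator $P_\varepsilon$ maps $L^1(\Omega)$ boundedly into $V\cap L^\infty(\Omega)$. Hence \eqref{diff} gives, for two elements of $X$,
\[
\|\delta g(t)\|_2\le C_\varepsilon\Big(\|\delta\hat\varphi(t)\|_2+\int_0^t\|\delta\hat\varphi\|_2\Big).
\]
For $\beta\ge1$ set $N_\beta(y)=\int_0^Te^{-2\beta t}\|y\|_2^2\dd t$. Multiply \eqref{fdiff} by $e^{-2\beta t}$, integrate, and use $\|\delta\varphi\|_2^2\le\|\delta\varphi\|_{-1}\|\nabla\delta\varphi\|_2$. This yields
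\[
\sqrt\beta\,N_\beta(\delta\varphi)+N_\beta(\nabla\delta\varphi)\le C_\varepsilon N_\beta(\delta\hat\varphi).
\]
For large $\beta$, the map $\hat\varphi\mapsto\varphi$ is thus a contraction of $X$ in the norm whose square is the left-hand side. We denote its fixed point by $\varphi_\varepsilon$, and the associated functions by $\mu_\varepsilon$, $\psi_\varepsilon$ and $\be_\varepsilon$.

\subsection{Uniform estimates and passage to the limit}

\begin{proof}[Proof of Proposition~\ref{exist}]
We have $\psi_\varepsilon\in H^1(0,T;C(\overline\Omega))$, and $P_\varepsilon$ is self-adjoint. The chain rule therefore gives
\begin{equation}\label{appen}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(\frac12|\nabla\varphi_\varepsilon|^2+F(\varphi_\varepsilon)+W(\psi_\varepsilon,\be_\varepsilon)\Big)=-\int_\Omega\big(|\nabla\mu_\varepsilon|^2+\C_\nu(\psi_\varepsilon)\partial_t\be_\varepsilon:\partial_t\be_\varepsilon\big).
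\end{equation}
So $\varphi_\varepsilon$ is bounded in $L^\infty(0,T;V)\cap H^1(0,T;V')$, and $\nabla\mu_\varepsilon$ is bounded in $L^2(Q_T)$. By \ref{E1} and Lemma~\ref{strain}(a), $\be_\varepsilon$ is bounded in $W^{1,\infty}(0,T;L^{p_0}(\Omega))$. Lemma~\ref{sing} then bounds $\mu_\varepsilon$ in $L^2(0,T;V)$ and $f_0(\varphi_\varepsilon)$ in $L^2(0,T;L^{p_0/2}(\Omega))$.

We pass to a subsequence that converges weakly or weakly star in these spaces. By the Aubin--Lions--Simon lemma and the bound $|\varphi_\varepsilon|\le1$, we may assume that $\varphi_\varepsilon\to\varphi$ a.e.\ and that
\[
\varphi_\varepsilon,\ \psi_\varepsilon\to\varphi\quad\text{in }C([0,T];L^q(\Omega))\text{ for all }q<\infty .
\]
Fatou's lemma shows that $|\varphi|<1$ a.e. Consequently the weak limit of $f_0(\varphi_\varepsilon)$ is $f_0(\varphi)$.

Let $\be=\E\bu$ solve \eqref{ode} with the limit $\varphi$. Then $\be\in W^{1,\infty}(0,T;L^{p_0}(\Omega))$, so \eqref{diff} and Gronwall's lemma give $\be_\varepsilon\to\be$ in $C([0,T];L^2(\Omega))$. Hence $P_\varepsilon W_\varphi(\psi_\varepsilon,\be_\varepsilon)\to W_\varphi(\varphi,\be)$ in $L^1(Q_T)$, and the limit is a weak solution. The energy bound follows from \eqref{appen} by lower semicontinuity.
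\end{proof}

\section{Estimates at a Fixed Time}\label{s4}

Throughout this section \ref{A1}--\ref{A3} are in force. We fix $\varphi\in V$, $\mu\in L^6(\Omega)$ and a symmetric field $\be\in L^2(\Omega)$ such that $|\varphi|<1$ a.e., $F'(\varphi)\in L^1(\Omega)$ and \eqref{wmu} holds. No equation for $\be$ is assumed. Set
\begin{equation}\label{Lambda}
\Lambda=1+\|\mu\|_6+\|\be\|_2^3,\qquad\rho=R_0\Lambda^{-2/3}.
\end{equation}
Constants do not depend on $(\varphi,\mu,\be)$ unless this is stated. We write
\[
\varphi_{x,R}=\fint_{\Omega_R(x)}\varphi,\qquad\omega(x,R)=\fint_{\Omega_R(x)}|\varphi-\varphi_{x,R}|^2 .
\]

\subsection{Summability of the oscillations}

Let $a\in[-1,1]$, $y\in\overline\Omega$ and $0<\sigma<s\le1$. The function $\zeta=\int_\sigma^sh_\tau(y,\cdot)\dd\tau$ is smooth and positive. It satisfies $\pn\zeta=0$ and $-\Delta\zeta=h_\sigma(y,\cdot)-h_s(y,\cdot)$. Testing \eqref{wmu} with $(\varphi-a)\zeta$, we obtain
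\begin{equation}\label{key}
\int_\sigma^sP_\tau|\nabla\varphi|^2(y)\dd\tau+\frac12P_\sigma(\varphi-a)^2(y)=\frac12P_s(\varphi-a)^2(y)+\int_\sigma^sP_\tau g_a(y)\dd\tau,
\end{equation}
where
\[
g_a=\big(\mu-F'(\varphi)-W_\varphi(\varphi,\be)\big)(\varphi-a).
\]

\begin{lemma}\label{dini}
There is a constant $K$ such that $\sum_{j\ge0}\omega(x,2^{-j}\rho)\le K$ for every $x\in\overline\Omega$.
\end{lemma}

\begin{proof}
Take $a=r_*$. By convexity, $f_0(\varphi)(\varphi-r_*)\ge F_0(\varphi)-F_0(r_*)\ge-C$. By \ref{A3},
\begin{align*}
(\varphi-r_*)W_\varphi(\varphi,\be)&=\tfrac12(\varphi-r_*)\C'(\varphi)(\be-\T(\varphi)):(\be-\T(\varphi))\\
&\quad-(\varphi-r_*)\,\T'(\varphi):\C(\varphi)(\be-\T(\varphi))\\
&\ge-C(1+|\be|).
\end{align*}
Thus $g_{r_*}\le C(1+|\mu|+|\be|)$. We use \eqref{key} with $y=x$ and $s=\rho^2$, and let $\sigma\to0$. By \eqref{heat} and \eqref{Lambda},
\[
\int_0^{\rho^2}P_\tau|\nabla\varphi|^2(x)\dd\tau\le2+C\big(\rho^2+\rho^{3/2}\|\mu\|_6+\rho^{1/2}\|\be\|_2\big)\le C .
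\]
For $R\le\rho$, Poincar\'e's inequality and the lower bound in \eqref{gauss} give
\[
\omega(x,R)\le\frac CR\int_{\Omega_R(x)}|\nabla\varphi|^2\le C\int_{R^2/4}^{R^2}P_\tau|\nabla\varphi|^2(x)\dd\tau .
\]
Summing over $R=2^{-j}\rho$ proves the lemma.
\end{proof}

\subsection{A Morrey estimate}

In the rest of this section, $\A$ stands for $\C$ or $\C_\nu$, and $\bv$ solves \eqref{ell} with the tensor field $\A(\varphi)$ and right-hand side $\bG\in L^2(\Omega)$.

\begin{lemma}\label{morrey}
For each $\lambda\in(0,3)$ there is a constant $C$ such that, for all $\varepsilon\ge0$,
\[
[\nabla\bv]_{\lambda,\varepsilon}\le C\big([\bG]_{\lambda,\varepsilon}+\Lambda\|\bG\|_2\big).
\]
\end{lemma}

\begin{proof}
Fix $x\in\overline\Omega$ and write $\Omega_R=\Omega_R(x)$, $\Phi(R)=\int_{\Omega_R}|\nabla\bv|^2$ and $\kappa=1-2/p_0$.

\smallskip\noindent\textbf{\itshape One step.} Let $R\le\rho$ and $\theta\le1/4$. Split $\bv=\bv_1+\bv_2$ in $\Omega_R$, where $\bv_1\in H^1_0(\Omega_R)$ solves $\dv(\A(\varphi)\E\bv_1)=\dv\bG$. Then
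\[
\int_{\Omega_R}|\nabla\bv_1|^2\le C\int_{\Omega_R}|\bG|^2 ,
\]
and \ref{E1} applies to $\bv_2$. Let $\bw\in\bv_2+H^1_0(\Omega_{R/2})$ solve $\dv(\A(\varphi_{x,R})\E\bw)=\mathbf 0$ in $\Omega_{R/2}$. Test the equations for $\bv_2$ and $\bw$ with $\bv_2-\bw$. Since $|\varphi-\varphi_{x,R}|\le2$, H\"older's inequality and \ref{E1} give
\[
\int_{\Omega_{R/2}}|\nabla(\bv_2-\bw)|^2\le C\int_{\Omega_{R/2}}|\varphi-\varphi_{x,R}|^2|\nabla\bv_2|^2\le C\,\omega(x,R)^\kappa\int_{\Omega_R}|\nabla\bv_2|^2 .
\]
By \ref{E2},
\[
\int_{\Omega_{\theta R}}|\nabla\bw|^2\le C\theta^3\int_{\Omega_{R/2}}|\nabla\bw|^2\le C\theta^3\int_{\Omega_R}|\nabla\bv_2|^2 .
\]
Together these estimates yield, with $C_1$ independent of $\theta$,
\begin{equation}\label{step}
\Phi(\theta R)\le C_1\big(\theta^3+\omega(x,R)^\kappa\big)\Phi(R)+C_1\int_{\Omega_R}|\bG|^2 .
\end{equation}

\smallskip\noindent\textbf{\itshape Iteration.} Fix $\lambda'\in(\lambda,3)$. Choose $\theta\le1/4$, a power of $1/2$, with $2C_1\theta^3\le\theta^{\lambda'}$, and put $\rho_j=\theta^j\rho$. Call $j$ \emph{good} if $\omega(x,\rho_j)^\kappa\le\theta^3$. By Lemma~\ref{dini}, at most $N=K\theta^{-3/\kappa}$ indices are not good. If $j$ is good and $\rho_j>\varepsilon$, then \eqref{step} gives
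\[
\Phi(\rho_{j+1})\le\theta^{\lambda'}\Phi(\rho_j)+C_1\rho_j^\lambda[\bG]_{\lambda,\varepsilon}^2 .
\]
For the other indices we use only $\Phi(\rho_{j+1})\le\Phi(\rho_j)$. Hence, whenever $\rho_j>\varepsilon$,
\begin{align*}
\Phi(\rho_j)&\le\theta^{-\lambda'N}\Big(\theta^{\lambda'j}\Phi(\rho)+C_1[\bG]_{\lambda,\varepsilon}^2\sum_{i<j}\theta^{\lambda'(j-1-i)}\rho_i^\lambda\Big)\\
&\le C\rho_j^\lambda\big(\rho^{-\lambda}\|\bG\|_2^2+[\bG]_{\lambda,\varepsilon}^2\big).
\end{align*}
By monotonicity of $\Phi$, this bound extends to all radii in $(\varepsilon,\rho]$. For $R>\rho$ it follows from $\Phi(R)\le C\|\bG\|_2^2$. Finally, $\rho^{-\lambda}\le\rho^{-3}\le C\Lambda^2$.
\end{proof}

\subsection{Continuity of the phase field and \texorpdfstring{$L^p$}{Lp} estimates}

Lemma~\ref{dini} does not say at which scales $\varphi$ oscillates. A Morrey bound for $\be$ excludes oscillation at all sufficiently small scales.

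\begin{lemma}\label{cont}
Suppose that $[\be]_\lambda\le M$ for some $\lambda\in(1,3)$. For each $\eta\in(0,1)$ there is $\vartheta=\vartheta(\eta,\lambda,M)\in(0,1)$ with the following property. For every $x\in\overline\Omega$ there is $a\in(-1,1)$ such that
\[
|\varphi-a|\le C\eta\quad\text{a.e.\ in }\Omega_{\vartheta\rho}(x).
\]
The constant $C$ is independent of $\eta$, $\lambda$ and $M$.
\end{lemma}

\begin{proof}
Let $|a|\le1-\eta$. Monotonicity gives $f_0(\varphi)(\varphi-a)\ge-2|f_0(a)|$, so that
\[
g_a\le C_\eta+C(|\mu|+|\be|^2).
\]
We drop the gradient term in \eqref{key}, let $\sigma\to0$, and apply \eqref{heat}. For a.e.\ $y\in\Omega$ this gives
\[
(\varphi(y)-a)^2\le P_s(\varphi-a)^2(y)+C_\eta s+C\Lambda s^{3/4}+C_\lambda M^2s^{(\lambda-1)/2}.
\]
Since $\rho\le1$ and $\Lambda\rho^{3/2}\le1$, there is $j_0=j_0(\eta,\lambda,M)$ such that
\begin{equation}\label{sub}
(\varphi(y)-a)^2\le P_s(\varphi-a)^2(y)+\eta^2\qquad\text{if }s\le(2^{-j_0}\rho)^2 .
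\end{equation}

By \eqref{gauss}, we can choose $\gamma=\gamma(\eta)\in(0,1)$ such that
\[
\int_{\Omega\setminus B_{R/2}(y)}h_{(\gamma R)^2}(y,z)\dd z\le\eta^2\qquad\text{for all }y\in\overline\Omega,\ R\le1 .
\]
Let $j_1=j_0+\lceil K\gamma^{-3}\eta^{-2}\rceil$ and fix $x\in\overline\Omega$. By Lemma~\ref{dini}, there is a radius $R=2^{-j}\rho$ with $j_0\le j\le j_1$ and $\omega(x,R)\le\gamma^3\eta^2$. Let $a$ be the point of $[-1+\eta,1-\eta]$ nearest to $\varphi_{x,R}$, and let $s=(\gamma R)^2$.

For $y\in\Omega_{R/2}(x)$, we split the integral defining $P_s$ into the parts over $\Omega_R(x)$ and its complement. This gives
\[
P_s(\varphi-a)^2(y)\le2\eta^2+2P_s(\varphi-\varphi_{x,R})^2(y)\le2\eta^2+C\gamma^{-3}\omega(x,R)+8\eta^2\le C\eta^2 .
\]
In view of \eqref{sub}, the lemma holds with $\vartheta=2^{-j_1-1}$.
\end{proof}

\begin{proposition}\label{Lp}
Suppose that $[\be]_\lambda\le M$ for some $\lambda\in(1,3)$. Then, for each $p\in(2,\infty)$,
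\[
\|\nabla\bv\|_p\le C(p,\lambda,M)\,\Lambda\,\|\bG\|_p .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{cont} with $\eta$ so small that $|\A(\varphi)-\A(a)|\le\eta_p$ a.e.\ in $\Omega_R(x)$, where $R=\vartheta\rho$. Cover $\Omega$ by sets $\Omega_{R/2}(x_i)$ such that the sets $\Omega_R(x_i)$ have bounded overlap. Summing the $p$th powers of the estimates \ref{E3} and using $p>2$, we obtain
\[
\|\nabla\bv\|_p\le C\big(R^{\frac3p-\frac32}\|\nabla\bv\|_2+\|\bG\|_p\big).
\]
It remains to note that $R^{\frac3p-\frac32}\le R^{-3/2}\le C\Lambda$ and $\|\nabla\bv\|_2\le C\|\bG\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stat}]
The field $\bv=\bu-\bu_D$ solves \eqref{ell} with the tensor $\C(\varphi)$ and the bounded right-hand side $\bG=\C(\varphi)(\T(\varphi)-\E\bu_D)$. In particular $\|\be\|_2\le C$, and so $\Lambda\le C(1+\|\mu\|_6)$. Lemma~\ref{morrey} with $\varepsilon=0$ gives the Morrey bound.

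Proposition~\ref{Lp} now shows that $\be\in L^{12}(\Omega)$, whence $W_\varphi(\varphi,\be)\in L^6(\Omega)$. By Lemma~\ref{sing}(b), $\varphi\in W^{2,6}(\Omega)\subset C^{1,1/2}(\overline\Omega)$. Schauder theory \cite{ADN} gives $\bu\in C^{2,1/2}(\overline\Omega)$.

If $\mu$ is constant, then Lemma~\ref{sing}(b) with $q=\infty$ shows that $f_0(\varphi)$ is bounded. Hence $\|\varphi\|_\infty<1$. The right-hand side of \eqref{wmu} is then H\"older continuous with exponent $1/2$, and $\varphi\in C^{2,1/2}(\overline\Omega)$.
\end{proof}

\section{Uniqueness and Regularity of Weak Solutions}\label{s5}

We now work under the hypotheses of Theorem~\ref{main}. For a weak solution, let $\Lambda(t)$ be defined by \eqref{Lambda}. By Lemma~\ref{strain}, $\be=\E\bu$ is bounded in $L^2(\Omega)$, uniformly in time. Since $V\subset L^6(\Omega)$, it follows that
\[
\Lambda\in L^2(0,T).
\]

\subsection{Uniform estimates for the strain}

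\begin{proposition}\label{apriori}
Every weak solution satisfies
\begin{equation}\label{bound}
\sup_{t\in[0,T]}\|\be(t)\|_p\le C,\qquad\|\partial_t\bu(t)\|_{W^{1,p}}\le C\Lambda(t)\quad\text{for a.e.\ }t .
\end{equation}
The constant depends on the solution only through $\|\bu_0\|_{W^{1,p}}$ and $\|\mu\|_{L^2(0,T;V)}$.
\end{proposition}

\begin{proof}
If $\C_\nu$ is constant, then \ref{E3} with $R=R_0$ gives $\|\nabla\bv\|_p\le C\|\bG\|_p$ for the solution of \eqref{ell}. The claim follows from Lemma~\ref{strain}(a).

Now assume \ref{A3}. For a.e.\ $t$, the results of Section~\ref{s4} apply to $(\varphi(t),\mu(t),\be(t))$, with
\[
\A=\C_\nu,\qquad\bv=\partial_t\bu(t),\qquad\bG=-\C(\varphi)(\be-\T(\varphi)).
\]
Let $\lambda=3-6/p\in(1,3)$. H\"older's inequality gives $[\be(0)]_\lambda\le C\|\nabla\bu_0\|_p$. For $\varepsilon>0$, the function $t\mapsto[\be(t)]_{\lambda,\varepsilon}$ is finite and continuous. By Lemma~\ref{morrey},
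\[
[\be(t)]_{\lambda,\varepsilon}\le[\be(0)]_\lambda+\int_0^t[\partial_t\be]_{\lambda,\varepsilon}\le C+C\int_0^t\big([\be]_{\lambda,\varepsilon}+\Lambda\big),
\]
where $C$ is independent of $\varepsilon$. We apply Gronwall's lemma and then let $\varepsilon\to0$. This gives a constant $M$ with
\[
[\be(t)]_\lambda\le M\qquad\text{for all }t\in[0,T].
\]

Proposition~\ref{Lp} therefore applies at almost every time, with one and the same constant. Lemma~\ref{strain}(a) with $b=C\Lambda$ gives the first estimate in \eqref{bound}. The second follows from the first and Proposition~\ref{Lp}.
\end{proof}

\subsection{Continuous dependence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{main}: uniqueness and \textnormal{(iii)}]
Consider two weak solutions as in (iii), and let $\delta$ denote differences. The mean of $\delta\varphi$ vanishes at all times. Test the difference of the equations \eqref{sys1} with $\mathcal N\delta\varphi$, and the difference of the equations \eqref{wmu} with $\delta\varphi\in V\cap L^\infty(\Omega)$. With $B=1+|\be_1|+|\be_2|$, assumption \ref{A1} gives
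\[
|\delta W_\varphi|\le C(B^2|\delta\varphi|+B|\delta\be|).
\]
Since $f_0$ is monotone, we obtain
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\delta\varphi\|_{-1}^2+\|\nabla\delta\varphi\|_2^2\le C\|B\,\delta\varphi\|_2^2+C\|\delta\be\|_2^2 .
\]
By \eqref{bound}, $\|B\,\delta\varphi\|_2\le C\|\delta\varphi\|_{2p/(p-2)}$. As $p>3$, we have $2p/(p-2)<6$, and Ehrling's lemma yields
\begin{equation}\label{d1}
\frac{\mathrm d}{\mathrm dt}\|\delta\varphi\|_{-1}^2+\frac32\|\nabla\delta\varphi\|_2^2\le CY .
\end{equation}
Next, \eqref{diff}, \eqref{bound} and the embedding $V\subset L^6(\Omega)$ give
\begin{equation}\label{d2}
\|\partial_t\delta\be\|_2\le C\|\delta\be\|_2+C\Lambda_2\|\nabla\delta\varphi\|_2 ,
\end{equation}
where $\Lambda_2$ belongs to the second solution. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\|\delta\be\|_2^2\le\frac12\|\nabla\delta\varphi\|_2^2+C\Lambda_2^2\|\delta\be\|_2^2 .
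\]
Adding \eqref{d1}, we arrive at
\[
Y'+\|\nabla\delta\varphi\|_2^2\le C\Lambda_2^2\,Y .
\]
Since $\Lambda_2^2\in L^1(0,T)$, estimate \eqref{stab} follows.

If the data coincide, then $\varphi_1=\varphi_2$ and $\be_1=\be_2$. Korn's inequality gives $\bu_1=\bu_2$, and \eqref{wmu} gives $\mu_1=\mu_2$. Together with Proposition~\ref{exist}, this proves that there is exactly one weak solution.
\end{proof}

\subsection{Quasi-strong regularity and the energy equality}

\begin{proof}[Proof of Theorem~\ref{main}: \textnormal{(i)} and \textnormal{(ii)}]
The regularity of $\bu$ in (i) is contained in \eqref{bound}.

\smallskip\noindent\textbf{\itshape Time regularity.} This step is the difference quotient form of the test with $\partial_t\mu$ used in \cite{KLW}. The problem is autonomous, so \eqref{stab} applies on $[0,T-h]$ to the solution and its translate by $h>0$, with a constant independent of $h$. Let $Y_h$ be the corresponding quantity. Averaging \eqref{stab} over $s\in(0,\tau)$, we find for small $h$
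\begin{align*}
&\sup_{[\tau,T-h]}Y_h+\int_\tau^{T-h}\|\nabla(\varphi(t+h)-\varphi(t))\|_2^2\dd t\\
&\qquad\le\frac C\tau\int_0^\tau Y_h\le\frac{Ch^2}\tau\int_0^T\big(\|\partial_t\varphi\|_{-1}^2+\|\partial_t\be\|_2^2\big).
\end{align*}
Hence $\partial_t\varphi\in L^\infty(\tau,T;V')\cap L^2(\tau,T;V)$.

Since $\|\nabla\mu\|_2=\|\partial_t\varphi\|_{-1}$, estimate \eqref{mean} gives $\mu\in L^\infty(\tau,T;V)$. Elliptic regularity for \eqref{sys1} gives $\mu\in L^2(\tau,T;H^3(\Omega))$. In particular, $\Lambda$ is bounded on $(\tau,T)$. The assertions on $\partial_t\bu$ and $\partial_t^2\bu$ now follow from \eqref{bound} and from \eqref{d2} applied to the translates.

\smallskip\noindent\textbf{\itshape Spatial regularity.} By \eqref{bound}, the function $\mu+\Theta_0\varphi-W_\varphi(\varphi,\be)$ lies in $L^\infty(\tau,T;L^q(\Omega))$. Lemma~\ref{sing}(b) completes the proof of (ii).

\smallskip\noindent\textbf{\itshape Energy equality.} On $(\tau,T)$, each term of \eqref{sys2} belongs to $L^\infty(\tau,T;L^{3/2}(\Omega))$, and $\partial_t\varphi\in L^2(\tau,T;V)$. We may therefore test \eqref{sys2} with $\partial_t\varphi$. The chain rule for $\int_\Omega F_0(\varphi)$ follows from the convexity inequalities
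\[
f_0(\varphi(t))\big(\varphi(t+h)-\varphi(t)\big)\le F_0(\varphi(t+h))-F_0(\varphi(t))\le f_0(\varphi(t+h))\big(\varphi(t+h)-\varphi(t)\big).
\]
The chain rule for $\int_\Omega W(\varphi,\be)$ holds because $\varphi\in H^1(\tau,T;L^6(\Omega))$ and $\be\in H^1(\tau,T;L^3(\Omega))$. Testing also \eqref{sys1} with $\mu$ and \eqref{sys3} with $\partial_t\bu$, we obtain \eqref{energy} for $0<s\le t\le T$.

It remains to let $s\to0$. By uniqueness and Proposition~\ref{exist}, $E(\varphi(s),\bu(s))\le E(\varphi_0,\bu_0)$. On the other hand, $\varphi(s)\rightharpoonup\varphi_0$ in $V$ and $\be(s)\to\E\bu_0$ in $L^2(\Omega)$, so that
\[
\liminf_{s\to0}E(\varphi(s),\bu(s))\ge E(\varphi_0,\bu_0).
\]
The energy is thus continuous at $s=0$, and \eqref{energy} holds there as well. This completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGH} H. Abels, H. Garcke, J. Haselb\"ock, Existence of weak solutions to a Cahn--Hilliard--Biot system, arXiv:2403.07515.

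\bibitem{AH} H. Abels, J. Haselb\"ock, Local well-posedness of the Cahn--Hilliard--Biot system, preprint.

\bibitem{AW} H. Abels, M. Wilke, Convergence to equilibrium for the Cahn--Hilliard equation with a logarithmic free energy, Nonlinear Anal. 67 (2007), 3176--3193.

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{BMR} J.-F. Babadjian, V. Millot, R. Rodiac, On the convergence of critical points of the Ambrosio--Tortorelli functional, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 41 (2024).

\bibitem{BS} T. Blesgen, A. Schl\"omerkemper, On the Allen--Cahn/Cahn--Hilliard system with a geometrically linear elastic energy, arXiv:1202.5197.

\bibitem{BCDGSS} E. Bonetti, P. Colli, W. Dreyer, G. Gilardi, G. Schimperna, J. Sprekels, On a model for phase separation in binary alloys driven by mechanical effects, Phys. D 165 (2002), 48--65.

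\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{DG} E. De Giorgi, Un esempio di estremali discontinue per un problema variazionale di tipo ellittico, Boll. Un. Mat. Ital. (4) 1 (1968), 135--137.

\bibitem{GGP} C. G. Gal, M. Grasselli, A. Poiatti, Allen--Cahn--Navier--Stokes--Voigt systems with moving contact lines, J. Math. Fluid Mech. 25 (2023).

\bibitem{G03} H. Garcke, On Cahn--Hilliard systems with elasticity, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003), 307--331.

\bibitem{G05} H. Garcke, On a Cahn--Hilliard model for phase separation with elastic misfit, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 165--185.

\bibitem{GLS} H. Garcke, K. F. Lam, A. Signori, On a phase field model of Cahn--Hilliard type for tumour growth with mechanical effects, arXiv:1912.01945.

\bibitem{Gia} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

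\bibitem{GM} M. Giaquinta, L. Martinazzi, \emph{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni della Normale, 2012.

\bibitem{GSC} P. Gyrya, L. Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains, Ast\'erisque 336 (2011).

\bibitem{HW} S. Hildebrandt, K.-O. Widman, Some regularity results for quasilinear elliptic systems of second order, Math. Z. 142 (1975), 67--86.

\bibitem{KLW} P. Knopf, M. Lv, H. Wu, Global quasi-strong solutions to the Voigt regularization of a diffuse interface model for incompressible two-phase flows with bulk-surface interaction, arXiv:2608.25578.

\bibitem{LC} F. C. Larch\'e, J. W. Cahn, The effect of self-stress on diffusion in solids, Acta Metall. 30 (1982), 1835--1845.

\bibitem{MZ} A. Miranville, S. Zelik, Robust exponential attractors for Cahn--Hilliard type equations with singular potentials, Math. Methods Appl. Sci. 27 (2004), 545--582.

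\bibitem{PZ} I. Paw\l ow, W. M. Zaj\k aczkowski, Global regular solutions to Cahn--Hilliard system coupled with viscoelasticity, Math. Methods Appl. Sci. 32 (2009), 2197--2242.

\bibitem{Ry} P. Rybka, Dynamical modelling of phase transitions by means of viscoelasticity in many dimensions, Proc. Roy. Soc. Edinburgh Sect. A 121 (1992), 101--138.

\bibitem{SW} P. Shi, S. Wright, Higher integrability of the gradient in linear elasticity, Math. Ann. 299 (1994), 435--448.

\bibitem{Wi} M. Wiegner, Ein optimaler Regularit\"atssatz f\"ur schwache L\"osungen gewisser elliptischer Systeme, Math. Z. 147 (1976), 21--28.

\end{thebibliography}

\end{document}
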